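# The traceability interval with multiplicities: unique singular traces and the Kaftal–Weiss conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guido and Isola proved that the exponents $\alpha$ for which $|a|^\alpha$ is singularly traceable form an interval. We determine, at every point of this interval, the least number of singular traces on an ideal that traces $|a|^\alpha$. It is one or the continuum, according to an explicit condition on the eigenvalues. The interval persists for arbitrary operator ideals, and every step function with interval support is the multiplicity function of some ideal. This disproves the codimension conjecture of Kaftal and Weiss. We also prove that the conjecture holds for all analytic ideals.

## 1. Introduction

Let $\mathcal H$ be a separable infinite-dimensional Hilbert space. An *ideal* is a nonzero proper two-sided ideal of $B(\mathcal H)$, and $F$ is the ideal of finite rank operators. Write $\mu(T)=(\mu_n(T))_{n\ge1}$ for the singular values and $\mu(J)=\{\mu(T):T\in J\}$. Put $J^\alpha=\{T:|T|^{1/\alpha}\in J\}$.

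A *trace* on $J$ is a linear functional vanishing on the commutator space $[J,B(\mathcal H)]$. It is *singular* if it vanishes on $F$. We count singular traces by the algebraic dimension
$$\nu(J)=\dim J/(F+[J,B(\mathcal H)])\le\mathfrak c=2^{\aleph_0}.$$
When finite, this is the dimension of the space of singular traces. We say that $J$ *traces* $T$ if $T\in J$ and some singular trace on $J$ is nonzero at $T$.

### Previous results

For a compact operator $a$ of infinite rank, the Matuszewska indices used in [GI] can be written (see [BGT, §2.2]) as
$$\underline\delta(a)=\sup\{p:n^{1/p}\mu_n(a)\text{ is almost increasing}\},\qquad \overline\delta(a)=\inf\{p:n^{1/p}\mu_n(a)\text{ is almost decreasing}\}.$$
Here $p>0$, "almost" means up to a multiplicative constant, $\sup\emptyset=0$ and $\inf\emptyset=\infty$. The main theorem of [GI], which builds on [V, AGPS], is the following.

**Theorem (Guido–Isola).** *Some positive singular trace is finite and nonzero on $|a|^\alpha$ if and only if $\underline\delta(a)\le\alpha\le\overline\delta(a)$.*

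The existence question has also been treated for other ideals. Dykema, Figiel, Weiss and Wodzicki [DFWW] described $[J,B(\mathcal H)]$ for every $J$. Sukochev and Zanin [SZ] characterized the symmetrically normed ideals that have a positive singular trace. Pietsch [P1, P2] related traces and their existence to shift operators.

On the number of traces, Kaftal and Weiss [KW1, KW2] conjectured that
$$\dim J/[J,B(\mathcal H)]\in\begin{cases}\{0,\infty\}&\text{if }\operatorname{diag}(1/n)\in J,\\ \{1,\infty\}&\text{otherwise.}\end{cases}$$
Equivalently, $\nu(J)$ is always zero or infinite. They proved this for soft-edged ideals, for soft-complemented ideals (which include the principal ones), and for some further classes. I know of no earlier resolution of the conjecture.

### New results

For a positive compact operator $T$ put
$$x_k(T)=\sum_{2^k\le n<2^{k+1}}\mu_n(T)\quad(k\ge0),\qquad x_k(T)=0\quad(k<0).$$
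Let $\mathcal S$ be the space of rapidly decreasing sequences on $\mathbb Z$, that is, those with $f_l=O(|l|^{-m})$ for all $m$. An infinite rank $T$ *has peaks* if there are $f\in\mathcal S$, a sign $\varepsilon=\pm1$ and integers $0\le n_1<n_2<\cdots$ such that
$$x_{n_j+l}(T)\le f_l\,x_{n_j}(T)\qquad\text{whenever }\varepsilon l\le j.\tag{1}$$

**Theorem A.** *Let $a$ be compact of infinite rank, let $\alpha>0$, and put $T=|a|^\alpha$.*

1. *If $\alpha\notin[\underline\delta(a),\overline\delta(a)]$, no ideal traces $T$.*
2. *If $T$ has peaks, then $T$ is traced by an ideal $J$ with $\nu(J)=1$. The singular traces on $J$ are the multiples of a single positive trace.*
3. *If $T$ has no peaks, every ideal $J$ that traces $T$ has $\nu(J)=\mathfrak c$.*

So the Guido–Isola interval splits into exponents of least multiplicity $1$ and exponents of least multiplicity $\mathfrak c$. Both kinds occur for the fractal spectral triples of [GI]; see Section 7.

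Now let $I$ be any ideal. Call $p>0$ a *lower* (respectively *upper*) *exponent* of $I$ if every $\xi\in\mu(I)$ is dominated by some $\eta\in\mu(I)$ with $n^{1/p}\eta_n$ nondecreasing (respectively nonincreasing). Let $\underline\delta(I)$ be the supremum of the lower exponents and $\overline\delta(I)$ the infimum of the upper ones. Put $d(I)=\inf\{\alpha:I^\alpha\subset\mathcal L^1\}$.

**Theorem B.** *Let $I$ be an ideal.*

1. *The set $\{\alpha>0:\nu(I^\alpha)\ne0\}$ contains $(\underline\delta(I),\overline\delta(I))$ and is contained in $[\underline\delta(I),\overline\delta(I)]$. Moreover $\underline\delta(I)\le d(I)\le\overline\delta(I)$. If $I$ is generated by an infinite rank operator $a$, the endpoints are $\underline\delta(a)$ and $\overline\delta(a)$.*
2. *If $\nu(I^\alpha)<\mathfrak c$ and $I^\alpha$ traces $T\ge0$, then some positive singular trace on $I^\alpha$ is nonzero at $T$.*
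3. *If $\mu(I)$ is an analytic (for instance Borel) subset of $\mathbb R^{\mathbb N}$, then $\nu(I^\alpha)\in\{0,\mathfrak c\}$ for all $\alpha$.*

A *step function* on $(0,\infty)$ is one that is constant on each piece of a finite partition into intervals. Single points are allowed as pieces.

**Theorem C.** *Let $N$ be a step function on $(0,\infty)$ with values in the cardinals $\le\mathfrak c$. There is an ideal $I$ with $\nu(I^\alpha)=N(\alpha)$ for all $\alpha$ if and only if $\{N\ne0\}$ is an interval, possibly empty. One can choose $I$ so that each $I^\alpha/(F+[I^\alpha,B(\mathcal H)])$ has a basis whose coordinate functionals are positive traces.*

**Corollary D.** *Both halves of the Kaftal–Weiss conjecture are false. Every cardinal $\le\mathfrak c$ equals $\dim J/[J,B(\mathcal H)]$ for some ideal $J\ni\operatorname{diag}(1/n)$, and each finite value occurs for a quasi-Banach ideal. There is also an ideal $J\subset\mathcal L^1$ for which this dimension is $2$.*

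Parts A(1) and B(1) are short consequences of [DFWW], included for completeness. The remaining statements are the contribution of this paper. All proofs are in ZFC.

## 2. The dyadic model

This section recalls Pietsch's correspondence [P1], deriving it from [DFWW].

A *sequence ideal* is a subspace $X\subset\mathbb C^{\mathbb N_0}$ that contains $c_{00}$, is invariant under both shifts, and is solid: $|y|\le|x|$ and $x\in X$ imply $y\in X$. Sequences on a half-line are extended by zero when necessary. Put
$$(\Delta x)_k=x_k-x_{k-1},\qquad (Sx)_k=\sum_{i\le k}x_i,\qquad x^\sharp_k=\sup_{i\ge k}2^{k-i}|x_i|.$$
Let $Z=Z(X)=c_{00}+\Delta X$ and $Q(X)=X/Z$. With $\mathbf 1$ the constant sequence on $\mathbb N_0$, we have
$$x\in Z\iff Sx\in X+\mathbb C\mathbf 1.\tag{2}$$

To an ideal $J$ associate the sequence ideal
$$X(J)=\{x:\ |x_k|\le2^k\xi_{2^k}\text{ for some }\xi\in\mu(J)\}.$$
A sequence ideal $X$ has this form exactly when $x_k=o(2^k)$ and $x^\sharp\in X$ for all $x\in X$. Indeed, take $J=\{T:(2^k\mu_{2^k}(T))_k\in X\}$, which is an ideal because $\mu_{2n}(A+B)\le\mu_n(A)+\mu_n(B)$. Note that $\mathbf 1\in X(J)$ means $\operatorname{diag}(1/n)\in J$.

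**Proposition 2.1.** *Let $X=X(J)$. There is an isomorphism $J/[J,B(\mathcal H)]\cong X/\Delta X$ sending the class of each $T\ge0$ to the class of $x(T)$. Consequently $\nu(J)=\dim Q(X)$, and positive functionals on $X$ vanishing on $Z$ give positive singular traces.*

*Proof.* By [DFWW, Theorem 5.6], a normal operator in $J$, with eigenvalues $\lambda_n$ ordered by nonincreasing modulus, lies in $[J,B(\mathcal H)]$ if and only if $|\lambda_1+\dots+\lambda_n|\le n\xi_n$ for some $\xi\in\mu(J)$.

Let $\lambda$ be any sequence with $|\lambda|\le\eta\in\mu(J)$, and let $x_k=\sum_{2^k\le n<2^{k+1}}\lambda_n$. Reordering $\lambda$ by modulus changes its $n$th partial sum by at most $2n\eta_n$, since all terms of modulus $>\eta_n$ occur in both sums. For $2^k\le n<2^{k+1}$, that partial sum differs from $(Sx)_k$ by at most $2^k\eta_{2^k}$. Hence
$$\operatorname{diag}\lambda\in[J,B(\mathcal H)]\iff Sx\in X\iff x\in\Delta X.$$

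For $x\in X$, let $D(x)$ be the diagonal operator with entry $2^{-k}x_k$ in positions $2^k\le n<2^{k+1}$. By the last display, $D$ induces an injection $X/\Delta X\to J/[J,B(\mathcal H)]$.

A positive $T\in J$ equals $V\operatorname{diag}\mu(T)V^*$ with $V$ an isometry. So modulo commutators it equals $\operatorname{diag}\mu(T)$, and hence $D(x(T))$. This proves surjectivity and shows that $F$ corresponds to $c_{00}$. ∎

The following example shows the mechanism behind all our constructions.

**Example 2.2.** Let $u_1,\dots,u_q$ be free ultrafilters containing disjoint subsets $A_1,\dots,A_q$ of $\{4^j:j\ge1\}$. For $x_k=O(2^{k/2})$ put
$$(\pi_ix)_l=\lim_{n\to u_i}2^{-n/2}x_{n+l}\qquad(l\in\mathbb Z).$$
Let $X$ consist of those $x_k=O(2^{k/2})$ for which $(\pi_ix)_l=O(2^{-l})$ as $l\to+\infty$, for all $i$.

Both $\sharp$ and $S$ preserve the bound $O(2^{k/2})$. They commute with $\pi_i$, because the remote terms in the supremum and in the sum are uniformly geometrically small. So $X=X(J)$ for an ideal $J$, and for $x\in X$,
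$$Sx\in X\iff\sum_{l\in\mathbb Z}(\pi_ix)_l=0\quad(i=1,\dots,q).$$
Testing on $2^{k/2}1_{A_i}(k)$ shows that these $q$ functionals are independent. Thus $\dim J/[J,B(\mathcal H)]=q$, and clearly $\mathbf 1\in X$.

The ideal $J$ is quasi-Banach under
$$\|T\|=\sup_n n^{1/2}\mu_n(T)+\sum_i\sup_{l\ge0}4^l\lim_{n\to u_i}2^{n/2}\mu_{2^{n+l}}(T).$$
This follows from $\mu_{2n}(A+B)\le\mu_n(A)+\mu_n(B)$ and the completeness of the weak Schatten ideal defined by the first term.

## 3. The interval: proof of B(1) and A(1)

Let $X=X(I^\alpha)$. If $\alpha<p$ for a lower exponent $p$, each element of $X$ is dominated by some $x\in X$ with $x_{k+1}\ge2^{1-\alpha/p}x_k$. Then $Sx=O(x)$, so $Q(X)=0$ by (2). If $\alpha>p$ for an upper exponent $p$, the dominating sequences decrease geometrically and their tail sums are $O(x)$. Again $Q(X)=0$.

Conversely, suppose $Q(X)=0$. Take $\xi\in\mu(I)$ and $x_k=2^k\xi_{2^k}^\alpha$.

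If $\mathbf 1\in X$, then $Sx\in X$. The sequence $\eta_n=\sup_{m\le n}(m/n)^{1/\alpha}\xi_m$ is nonincreasing, dominates $\xi$, and satisfies $2^k\eta_{2^k}^\alpha\le2(Sx)_k$. So $\eta\in\mu(I)$, and $\alpha$ is a lower exponent.

If $\mathbf 1\notin X$, the monotone sequence $Sx-c\mathbf 1\in X$ given by (2) must tend to zero. Thus the tail sums of $x$ belong to $X$. Now $\eta_n=\sup_{m\ge n}(m/n)^{1/\alpha}\xi_m$ satisfies $2^k\eta^\alpha_{2^k}\le2\sum_{i\ge k}x_i$, so $\alpha$ is an upper exponent. This proves both inclusions.

A lower exponent $p$ forces $(n^{-1/p})\in\mu(I)$, so $p\le d(I)$. An upper exponent $p$ forces $\xi_n=O(n^{-1/p})$ for all $\xi\in\mu(I)$, so $d(I)\le p$.

If $I$ is generated by $a$, then $\mu(I)$ consists of the nonincreasing sequences that are $O(\mu_{\lceil n/m\rceil}(a))$ for some $m$. An inequality $\mu_n(a)\le\eta_n\le C\mu_{\lceil n/m\rceil}(a)$ with $n^{1/p}\eta_n$ monotone makes $n^{1/p}\mu_n(a)$ almost monotone in the same direction. The two suprema above give the converse. So the indices of $I$ and of $a$ agree.

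Finally, a singular trace on any ideal containing $|a|^\alpha$ restricts to this $I^\alpha$. This gives A(1). ∎

## 4. Fewer than continuum many traces

Throughout this section, $X$ is a sequence ideal with $\dim Q(X)<\mathfrak c$. Put $L=\{y:\Delta y\in X\}$. By (2),
$$\dim L/X<\mathfrak c.\tag{3}$$

A *scale* is a strictly positive monotone sequence $s\in L$ tending to $0$ or to $\infty$. Put $j(k)=\lfloor\log_2s_k\rfloor$. The nonempty sets $B_j=\{k:j(k)=j\}$ are finite intervals, called the *blocks* of $s$.

**Lemma 4.1.** *For each scale $s$ there are distinct free ultrafilters $U_1,\dots,U_q$ on $\mathbb Z$, with $q\ge0$, such that for $b\in\ell^\infty(\mathbb Z)$,*
$$(b_{j(k)}s_k)_k\in X\iff\lim_{U_i}b=0\text{ for all }i.$$

*Proof.* The left side defines an ideal $\mathcal N$ of $\ell^\infty(\mathbb Z)=C(\beta\mathbb Z)$ that contains the finitely supported sequences.

For $b$ supported on the even integers, let $\psi_b(t)=b_jt$ on $[2^j,2^{j+1}]$ for even $j$, and interpolate linearly on the gaps. The function $\psi_b$ is Lipschitz, so $\psi_b(s)\in L$. It depends linearly on $b$, and $\psi_b(s)\in X$ implies $b\in\mathcal N$. The same works for the odd integers. By (3), $\dim\ell^\infty/\mathcal N<\mathfrak c$.

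For any $b$, the elements $(b-z)^{-1}$ with $|z|>\|b\|_\infty$ are therefore linearly dependent modulo $\mathcal N$. So $P(b)\in\mathcal N$ for some nonzero polynomial $P$. Every continuous function thus takes finitely many values on the common zero set $K\subset\beta\mathbb Z$ of $\mathcal N$. Hence $K$ is a finite set of free ultrafilters.

It remains to show that $b\in\mathcal N$ whenever $b|_K=0$. Assume $|b|\le1/2$ and put $h=1/\log(1/|b|)$, with $h=0$ where $b=0$. Then $h|_K=0$, and $h^mP_1(h)\in\mathcal N$ for some $m$ and some polynomial with $P_1(0)\neq0$. Since $P_1(h)$ has no zero on $K$, it is invertible modulo $\mathcal N$. So $h^m\in\mathcal N$, and $|b|\le m!\,h^m$ gives $b\in\mathcal N$. ∎

**Proof of B(3).** Suppose $X=X(I^\alpha)$ satisfies $0<\dim Q(X)<\mathfrak c$. The set $X$ is analytic, being a projection of $\{(x,\xi):\xi\in\mu(I),\ |x_k|\le2^k\xi^\alpha_{2^k}\}$.

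Take $0\le x\in X\setminus Z$. By (2), either $\mathbf 1+Sx$ or the sequence of tail sums of $x$ is a scale $s\notin X$. So $q\ge1$ in Lemma 4.1. Choose $A_0\in U_1$ belonging to no other $U_i$. Then, for $A\subset\mathbb Z$,
$$A\notin U_1\iff s\,1_{\{k:\,j(k)\in A\cap A_0\}}\in X.$$
The complement of $U_1$ in $2^{\mathbb Z}$ is thus analytic, so $U_1$ has the Baire property. No free ultrafilter has the Baire property. (See [K] for these two standard facts.) ∎

The next lemma is a variant of a result in [KW1].

**Lemma 4.2.** *Either $\mathbf 1\in X$, or all elements of $X$ are rapidly decreasing.*

*Proof.* Lemma 4.1 gives $c_0\cdot s\subset X$ for every scale $s$: replace a null sequence by its maximum modulus on each block. If some $x\in X$ is not summable, take $s=\mathbf 1+S|x|$ to obtain $\mathbf 1=s^{-1}s\in X$.

Otherwise $X\subset\ell^1$, and $(1+k)^{-1/2}\sum_{i\ge k}|x_i|$ belongs to $X$ whenever $x$ does. So if $\sum(1+k)^\theta|x_k|<\infty$ for all $x\in X$, the same holds with $\theta+1/2$. Start from $\theta=0$. ∎

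**Convention.** In the second case of Lemma 4.2, we reflect $k\mapsto-k$ for the rest of this section, so that the index set is $-\mathbb N_0$. We define $\Delta$ and $S$ by the same formulas in the new index. This does not change $Z$ or $L$. In both cases we now have
$$y\in Z\iff Sy\in X\qquad(y\in X).\tag{4}$$
If $y\in X\setminus Z$ is strictly positive, then $Sy$ is a scale that increases with the index.

Let $s$ be an increasing scale. Call an ultrafilter $\omega$ on the index set *essential* for $s$ if $s1_A\notin X$ for all $A\in\omega$. By solidity, this is equivalent to
$$\lim_\omega y/s=0\quad\text{for all }y\in X.\tag{5}$$
Essential ultrafilters are free. Every set $A$ with $s1_A\notin X$ belongs to one, because $\{A:s1_A\in X\}$ is an ideal of sets. Since $(s_{k+l}-s_k)_k\in X$, we have $\lim_{k\to\omega}s_{k+l}/s_k=1$ for each $l$. Hence all translates of an essential ultrafilter are essential.

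Let $n(k)$ be the first point and $\operatorname{len}(k)$ the length of the block containing $k$. A *block function* is a function that is constant on blocks. "For $\omega$-most $k$" means "for all $k$ in some member of $\omega$". Let
$$H_s=\{k:\ k-n(k)\ge\lfloor\operatorname{len}(k)/2\rfloor\}$$
be the union of the second halves of the blocks.

**Lemma 4.3.** *Let $\omega$ be essential for an increasing scale $s$.*

1. *If $b$ is a bounded block function and $\lim_\omega b=0$, then $bs1_A\in X$ for some union of blocks $A\in\omega$.*
2. *If $R$ is a block function with positive integer values and $\lim_\omega R=\infty$, then $k-n(k)<R(k)$ for $\omega$-most $k$.*
3. *We have $s1_{H_s}\in X$ and $\lim_{k\to\omega}(k-n(k))=\infty$.*

*Proof.* (1) By (5), the image of $\omega$ under $k\mapsto j(k)$ is one of the $U_i$. Multiply $b$ by the indicator of a set that lies in this $U_i$ and in no other, and apply Lemma 4.1.

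(2) Suppose instead that $k-n(k)\ge R(k)$ for $\omega$-most $k$. Write $R_j$ for the value of $R$ on $B_j$. By (1), there is a set $\Lambda$ of block indices such that
$$\bigcup_{j\in\Lambda}B_j\in\omega,\qquad |B_j|>R_j\ \ (j\in\Lambda),\qquad \sum_{j\in\Lambda}2^jR_j^{-1/2}1_{B_j}\in X.$$
Put $M_j=\min(R_j^{1/2},1+|j|)$, so that $M_{j(k)}\to\infty$ along $\omega$. For $0<t<1$ define
$$y^{(t)}_k=\sup_{j\in\Lambda}\ 2^jM_j^t\min\Big\{1,\frac{(k-\min B_j)_+}{R_j}\Big\}.$$
Only indices $j\le j(k)$ contribute, and the supremum is finite. The $j$th term has nonzero increments only inside $B_j$, and they are at most $2^jR_j^{-1/2}$. Hence $y^{(t)}\in L$.

For $\omega$-most $k$ we have $j=j(k)\in\Lambda$ and
$$y^{(t)}_k=\max_{i\in\Lambda,\ i\le j}2^iM_i^t\ \ge\ s_k/2.$$
A maximizing index $i$ satisfies $M_i\ge M_j$. Therefore $y^{(t')}_k\ge M_j^{t'-t}y^{(t)}_k$ for $t'>t$. Along $\omega$, a nontrivial linear combination of the $y^{(t)}$ is thus asymptotic to its term with the largest $t$. By (5) it is not in $X$. This contradicts (3).

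(3) Fix $l\ge1$. For $\omega$-most $k$ we have $s_{k+l}<2s_{k-l}$, so $[k-l,k+l]$ meets at most two blocks and $\operatorname{len}(k)>l$. Thus $\lim_\omega\operatorname{len}=\infty$, and part (2) gives $H_s\notin\omega$. This holds for every essential ultrafilter, so $s1_{H_s}\in X$.

If $k-n(k)=l$ for $\omega$-most $k$, then the essential ultrafilter $\omega-l-1$ contains the set of last points of blocks. That set lies in $H_s$, a contradiction. ∎

Now fix a strictly positive $x\in X\setminus Z$. Put $s=Sx$, which is not in $X$ by (4), and fix an ultrafilter $\omega$ essential for $s$.

**Lemma 4.4.** *Let $x\le y\in X$ and $s'=Sy$. Let $n'(k)$ be the first point of the $s'$-block containing $k$. Then $\lim_\omega s'/s<\infty$, and $n'(k)-n(k)$ is constant on a member of $\omega$.*

*Proof.* Since $s'\ge s$, the ultrafilter $\omega$ is essential for $s'$. Suppose that $\lim_\omega s/s'=0$. On an $s'$-block with first point $n'$, let $R$ be the largest integer between $1$ and the length of the block such that
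$$s_{n'+R-1}\le s'_{n'}/R.$$
The value $R=1$ qualifies.

Fix $l\ge1$. By Lemma 4.3(3) for $s'$, for $\omega$-most $k$ we have $k\ge n'(k)+l-1$ and
$$s_{n'(k)+l-1}\le s_k\le s'_k/(2l)\le s'_{n'(k)}/l.$$
Hence $\lim_\omega R=\infty$. Lemma 4.3(2) for $s'$ now gives $s_k\le s'_k/R(k)$ for $\omega$-most $k$. By Lemma 4.3(1) for $s'$, we get $s1_A\in X$ for some $A\in\omega$. This is a contradiction, so $\lim_\omega s'/s<\infty$.

It follows that the block indices of $k$ for $s$ and for $s'$ differ by a constant on a member of $\omega$. On that set, $n'(k)-n(k)$ agrees with a block function for $s$, and also with one for $s'$. If it tended to $+\infty$, Lemma 4.3(2) for $s$ would give $k<n'(k)$. If it tended to $-\infty$, the same lemma for $s'$ would give $k<n(k)$. Both are impossible. ∎

**Proof of B(2).** Take $X=X(I^\alpha)$ and $x=x(T)$. Then $x\notin Z$, and $x$ is strictly positive because $T\notin F$. Following the formula of [V, AGPS], put
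$$\varphi(y)=\lim_\omega Sy/s.$$
Lemma 4.4, applied to $|y|+x$, shows that $\varphi$ is finite on all of $X$. It is positive, it vanishes on $Z$ by (4) and (5), and $\varphi(x)=1$. Apply Proposition 2.1. ∎

**Proof of A(3).** Suppose that $J$ traces $T$ and $\nu(J)<\mathfrak c$. We show that $T$ has peaks. Take $X=X(J)$ and $x=x(T)$, with $s,\omega,\varphi$ as above. Let $u$ be the image of $\omega$ under $k\mapsto n(k)$. It is free, because blocks are finite. By Lemma 4.3(3) and $s_k<2s_{n(k)}$,
$$\lim_{n\to u}(Sy)_{n+l}/s_n\le2\varphi(y)\qquad(0\le y\in X,\ l\in\mathbb Z).\tag{6}$$

*Step 1: decay to the left.* Put $W_my(n)=\sum_{k\le n}(1+n-k)^my_k$. We claim that
$$\lim_{n\to u}W_my(n+l)/s_n<\infty\qquad(m\ge0,\ 0\le y\in X,\ l\in\mathbb Z).\tag{7}$$
The case $m=0$ is (6). For given $m$ and $y$ it suffices to treat one value of $l$, since
$$W_my(n)\le W_my(n+1)\le2^mW_my(n)+y_{n+1}.$$

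Assume (7) for $m$. We may suppose $y\ge x$. Put $s'=Sy$ and $z=s'1_{H_{s'}}$, which lies in $X$ by Lemma 4.3(3).

Let $n'$ be the first point of an $s'$-block. On an earlier $s'$-block with last point $e$, the map $e-i\mapsto e-\lfloor i/2\rfloor$ is at most two-to-one into the second half of the block. It does not decrease $s'$, and it decreases $1+n'-k$ by a factor of at most $2$. Interchanging sums and then using this map, we obtain
$$\frac{W_{m+1}y(n')}{m+1}\le W_ms'(n')\le s'_{n'}+2^{m+1}W_mz(n').$$
By Lemma 4.4 there is $l_0$ such that, for $u$-most $n$, the point $n+l_0$ begins an $s'$-block. Now (6) and the induction hypothesis for $z$ give (7) for $m+1$.

*Step 2: decay to the right.* For $y\in X$ put $(\pi y)_l=\lim_{n\to u}y_{n+l}/s_n$. By (6), $\pi y\in\ell^1(\mathbb Z)$. Let
$$E=c_{00}+\{(\pi y)|_{\mathbb N_0}:y\in X\}\subset\ell^1(\mathbb N_0).$$
This space is invariant under both shifts. It is also solid. Indeed, for bounded $b$, the sequence $y'_k=b_{k-n(k)}y_k$ satisfies $(\pi y')_l=b_l(\pi y)_l$ for $l\ge0$, because block lengths tend to infinity along $u$.

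The map $\pi$ induces a surjection $Q(X)\to Q(E)$, so $\dim Q(E)<\mathfrak c$. By Lemma 4.2 applied to $E$, every $\pi y$ decreases rapidly at $+\infty$.

*Step 3: choice of the peaks.* We have $\sum_{l\le0}x_{n+l}/s_n=1$. The terms with $l<-R$ contribute at most $W_1x(n)/(Rs_n)$. By (7), $(\pi x)_{l_1}>0$ for some $l_1$. Put $v=u+l_1$.

Steps 1 and 2 give constants $C_m$ such that, for all $m$ and $j$, $v$-most $n$ satisfy
$$x_{n+l}\le C_m(1+|l|)^{-m}x_n\qquad\text{for all }l\le j.$$
Choose $n_j$ satisfying this for all $m\le j$, with $|n_j|$ strictly increasing. Put $f_l=\sup_{j\ge\max(l,1)}x_{n_j+l}/x_{n_j}$.

For fixed $m$, the indices $j\ge m$ contribute at most $C_m(1+|l|)^{-m}$. The finitely many other indices contribute only for $l<m$. Their contributions decrease rapidly at $-\infty$, because $x$ does. So $f\in\mathcal S$. This is (1), with $\varepsilon=-1$ if we reflected the indices and $\varepsilon=1$ otherwise. ∎

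## 5. Constructing ideals with few traces

Let $\rho_1\le\rho_2\le\cdots$ be nonnegative weights on $\mathbb Z$ with $\sup_m\rho_m(l)>0$ for each $l$. Consider
$$G=\{x\in\mathbb C^{\mathbb Z}:\rho_mx\in c_0(\mathbb Z)\text{ for all }m\},\qquad\|x\|_m=\sup_l\rho_m(l)|x_l|.$$
Call $G$ *admissible* if the following hold:

- the two shifts and $\sharp$ map $G$ continuously into itself;
- $\Delta$ is a homeomorphism of $G$;
- $x_l=o(2^l)$ as $l\to+\infty$ for every $x\in G$.

Continuity of $\sharp$ need only be checked at $0$, since $|x^\sharp-y^\sharp|\le(x-y)^\sharp$.

A free ultrafilter $u$ on $\mathbb N_0$ and numbers $\sigma_n>0$ define a *profile map*
$$\pi x=\lim_{n\to u}\sigma_n^{-1}x_{n+\,\cdot}\,.$$
Its domain is the set of $x\in G$ for which this limit exists in $G$. By continuity, the domain is invariant under the shifts, $\sharp$ and $\Delta^{-1}$, and $\pi$ commutes with these maps.

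The domain is also solid. If $|y|\le|x|$, the rescaled translates of $y$ converge pointwise along $u$ to some $g$ with $|g|\le|\pi x|$. Outside $[-R,R]$, their difference from $g$ has $m$th seminorm at most
$$\|\sigma_n^{-1}x_{n+\cdot}-\pi x\|_m+2\|1_{\{|l|>R\}}\pi x\|_m.$$
So they converge in $G$.

Let $e_0$ be the unit vector at $0$.

**Lemma 5.1.** *Let $G$ be admissible, and let $(\pi_i)$ be a possibly empty family of profile maps with $\pi_ie_0=0$. Let $E_i\subset G$ be solid subspaces invariant under the shifts and $\sharp$. Let $X$ consist of the $x\in G$ supported in $\mathbb N_0$ such that every $\pi_ix$ exists, $\pi_ix\in E_i$, and $\pi_ix=0$ for all but finitely many $i$. Then $X=X(J)$ for an ideal $J$, and $(\pi_i)$ induces an injection*
$$Q(X)\longrightarrow\bigoplus_iE_i/\Delta E_i.$$

*Proof.* The space $X$ is solid and contains $c_{00}$. The one-sided shifts and the one-sided $\sharp$ are dominated by their two-sided versions, so they preserve $X$. Thus $X=X(J)$. Clearly $\pi_i(Z)\subset\Delta E_i$.

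Suppose $x\in X$ and $\pi_ix\in\Delta E_i$ for all $i$. Put $y=\Delta^{-1}x\in G$. Then $\pi_iy=\Delta^{-1}\pi_ix\in E_i$, and all but finitely many of these vanish. By solidity $y1_{\mathbb N_0}\in X$. Since $x-\Delta(y1_{\mathbb N_0})\in\mathbb Ce_0$, we get $x\in Z$. ∎

In the spaces used below, $\Delta^{-1}$ is one of the two operators
$$(Sx)_l=\sum_{i\le l}x_i,\qquad(\widetilde Sx)_l=-\sum_{i>l}x_i.$$

**Proof of A(2).** Let $x=x(T)$ satisfy (1).

If $\varepsilon=1$, take $\rho_m(l)=(1+|l|)^m$ for $l<0$ and $\rho_m(l)=2^{-l}$ for $l\ge0$. Then $G$ consists of the sequences that decrease rapidly at $-\infty$ and are $o(2^l)$ at $+\infty$. It is admissible, with $\Delta^{-1}=S$.

If $\varepsilon=-1$, take $\rho_m(l)=(1+|l|)^m1_{\{l\ge-m\}}$. Then $G$ consists of all sequences that decrease rapidly at $+\infty$. It is admissible, with $\Delta^{-1}=\widetilde S$.

In both cases $x\in G$: in the first by compactness of $T$, and in the second by (1). Let $u$ be a free ultrafilter containing $\{n_j\}$, and let $\sigma_n=x_n$. The sequences $x_{n+\cdot}/x_n$ converge pointwise along $u$ to some $g$ with $0\le g\le f$ and $g_0=1$.

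The convergence takes place in $G$. For $\varepsilon=-1$ this follows from domination by $f$. For $\varepsilon=1$, $f$ controls the left tail. Since $2^{-k}x_k$ is nonincreasing, the right tail is controlled by
$$2^{-l}x_{n_j+l}/x_{n_j}\le2^{-R}f_R\qquad(l\ge R,\ j\ge R).$$
So $\pi x=g\in\mathcal S$. As $e_0\le x/x_0$, the profile $\pi e_0$ exists, and it equals the pointwise limit $0$.

Apply Lemma 5.1 with this single profile map and $E=\mathcal S$. Summation identifies $\mathcal S/\Delta\mathcal S$ with $\mathbb C$. Hence the positive functional $y\mapsto\sum_l(\pi y)_l$ on $X$ has kernel exactly $Z$. Its value at $x\in X$ is at least $1$. Proposition 2.1 completes the proof. ∎

## 6. Prescribing the multiplicities

Necessity in Theorem C is B(1). We prove sufficiency by adding one step at a time.

### The ambient spaces

Put $h_m(l)=e^{l/m}$ for $l\ge0$ and $h_m(l)=(1+|l|)^{-m}$ for $l<0$. Let $0<r<2$ and $\varepsilon=\pm1$, or let $(r,\varepsilon)=(2,-1)$. Define $G(r,\varepsilon)$ by the weights
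$$\rho_m(l)=r^{-l}/h_m(\varepsilon l).$$
Since $h_{m+1}=o(h_m)$ at both ends, a sequence lies in this space exactly when all its seminorms are finite. For the same reason, a family converges along an ultrafilter exactly when each of its seminorms has a finite limit.

These spaces are admissible. The inequality
$$h_m(l+i)\le e^{|i|/m}(1+|i|)^mh_m(l)$$
gives continuity of the shifts. Taking $m$ large, it also gives continuity of $\sharp$ for $r<2$, of $S$ for $r>1$, and of $\widetilde S$ for $r<1$. For $(r,\varepsilon)=(2,-1)$, continuity of $\sharp$ holds because $h_m(-l)$ decreases. For $r=1$, the estimate $\sum_{i\le l}h_{m+1}(i)\le C_mh_m(l)$ gives continuity of $S$ when $\varepsilon=1$ and of $\widetilde S$ when $\varepsilon=-1$.

A *cut* is a set $\Gamma=(0,p]$ with $0<p<\infty$, for which we put $\varepsilon=1$, or a set $\Gamma=(0,p)$ with $0<p\le\infty$, for which we put $\varepsilon=-1$. For $\alpha>0$ define
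$$r=2^{1-\alpha/p},\qquad G_{\Gamma,\alpha}=G(r,\varepsilon),\qquad\sigma_n=r^ne^{\varepsilon\alpha\sqrt n}.$$
On $G_{\Gamma,\alpha}$ we have
$$\Delta^{-1}=S\ \text{ if }\alpha\in\Gamma,\qquad\Delta^{-1}=\widetilde S\ \text{ if }\alpha\notin\Gamma.\tag{8}$$

Fix $\kappa\le\mathfrak c$. Choose infinite sets $A_i\subset\{4^j:j\ge1\}$, $i\in\kappa$, with pairwise finite intersections, and free ultrafilters $u_i\ni A_i$. Let $\pi_i$ be the corresponding profile maps on $G_{\Gamma,\alpha}$.

**Lemma 6.1.** *We have $\pi_ie_0=0$. For each $i$ and each $g\in G_{\Gamma,\alpha}$, there is $x\in G_{\Gamma,\alpha}$ supported in $\mathbb N_0$ with $\pi_ix=g$ and $\pi_{i'}x=0$ for $i'\ne i$.*

*Proof.* The $m$th seminorm of the $n$th rescaled translate of $e_0$ is $e^{-\varepsilon\alpha\sqrt n}/h_m(-\varepsilon n)$. This tends to zero for either sign.

Put $x_{n+l}=\sigma_ng_l$ for $n=4^j\in A_i$ and $|l|\le j$, and put $x=0$ elsewhere. Consider the rescaled translate of $x$ at any $n=4^j$. An entry coming from the window around $4^{j'}$, $j'\ne j$, sits at a position $l$ with the sign of $j'-j$ and with
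$$4^q/2\le|l|\le2\cdot4^q,\qquad q=\max(j,j').$$
Since $|g_t|\le Cr^te^{|t|}$, the contribution of this entry to the $m$th seminorm is at most
$$\begin{cases}C\exp\big(q+\alpha2^q-4^q/(2m)\big)&\text{if }\varepsilon(j'-j)>0,\\[2pt] C\,(3\cdot4^q)^m\exp\big(q-\alpha2^{q-1}\big)&\text{if }\varepsilon(j'-j)<0.\end{cases}$$
Both bounds tend to zero as $q\to\infty$. Hence $x\in G_{\Gamma,\alpha}$, and $\sigma_n^{-1}x_{n+\cdot}-1_{A_i}(n)g\to0$ as $n=4^j\to\infty$. ∎

### Powers

Write $x^{[\alpha]}_k=2^k(2^{-k}|x_k|)^\alpha$. Then $x\in X(I)$ if and only if $x^{[\alpha]}\in X(I^\alpha)$. Likewise $x\in G_{\Gamma,1}$ if and only if $x^{[\alpha]}\in G_{\Gamma,\alpha}$, because each member of either family $(h_m)$, $(h_m^\alpha)$ dominates a member of the other.

The operation $x\mapsto x^{[\alpha]}$ carries the rescaled translates for the exponent $1$ to those for the exponent $\alpha$. It and its inverse preserve boundedness of all seminorms along an ultrafilter, and they preserve pointwise limits. Therefore $\pi_ix$ exists if and only if $\pi_i(x^{[\alpha]})$ exists, and
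$$\pi_i(x^{[\alpha]})=(\pi_ix)^{[\alpha]}.\tag{9}$$

Say that $I$ has *type* $\Gamma$ if

- $X(I)\subset G_{\Gamma,1}$,
- $\mathbf 1\in X(I^\alpha)$ for $\alpha\in\Gamma$, and
- $\nu(I^\alpha)=0$ for $\alpha\notin\Gamma$.

We also say that $I_\emptyset=F$ has type $\emptyset$. In either case $X(I^\alpha)\subset\ell^1$ for $\alpha\notin\Gamma$.

Lemma 5.1 for $G_{\Gamma,1}$, with no profile maps, gives an ideal $I_\Gamma$. The same lemma for $G_{\Gamma,\alpha}$ shows that $\nu(I_\Gamma^\alpha)=0$ for all $\alpha$. This ideal has type $\Gamma$, because $\mathbf 1=\Delta^{-1}e_0$ when $\alpha\in\Gamma$.

### Adding a step

**Lemma 6.2.** *Let $I'$ have type $\Gamma'$, where $\Gamma'$ is a cut or is empty. Let $\Gamma\supsetneq\Gamma'$ be a cut, and let $1\le\kappa\le\mathfrak c$. There is an ideal $I$ of type $\Gamma$ with*
$$\nu(I^\alpha)=\nu(I'^\alpha)\quad(\alpha\in\Gamma'),\qquad\nu(I^\alpha)=\kappa\quad(\alpha\in\Gamma\setminus\Gamma').$$
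*If $I'$ has the positivity property in Theorem C, so does $I$.*

*Proof.* Let $J_i=I'$ for one index $i\in\kappa$, and $J_i=I_{\Gamma'}$ for all the others. Put
$$Y_{i,\alpha}=X(J_i^\alpha),\qquad E_{i,\alpha}=\{g\in G_{\Gamma,\alpha}:g|_{\mathbb N_0}\in Y_{i,\alpha}\}.$$
Comparing the weights on $\mathbb N_0$ shows that $Y_{i,\alpha}\subset G_{\Gamma,\alpha}$. The spaces $E_{i,\alpha}$ are solid and invariant under the shifts and $\sharp$.

Let $I$ be the ideal given by Lemma 5.1 for $\alpha=1$. By (9), the same construction at exponent $\alpha$ gives $X(I^\alpha)$. Lemmas 5.1 and 6.1 yield
$$Q(X(I^\alpha))\cong\bigoplus_{i\in\kappa}E_{i,\alpha}/\Delta E_{i,\alpha}.$$

Drop the subscripts. An element $g\in E$ lies in $\Delta E$ exactly when $(\Delta^{-1}g)|_{\mathbb N_0}\in Y$. If $\alpha\notin\Gamma'$, then $Y\subset\ell^1$ and $Q(Y)=0$, so (2) gives $(\widetilde Sg)|_{\mathbb N_0}\in Y$ for every $g\in E$. We now use (8).

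- If $\alpha\in\Gamma'$, then $\Delta^{-1}=S$ and $\mathbf 1\in Y$. By (2), restriction to $\mathbb N_0$ induces $E/\Delta E\cong Q(Y)$.
- If $\alpha\in\Gamma\setminus\Gamma'$, then $E\subset\ell^1(\mathbb Z)$ and $\Delta^{-1}g=\widetilde Sg+\sum_lg_l$. Since $\mathbf 1\notin Y$, summation induces $E/\Delta E\cong\mathbb C$.
- If $\alpha\notin\Gamma$, then $\Delta^{-1}=\widetilde S$, so $E/\Delta E=0$.

This gives the stated dimensions, and $\nu(I^\alpha)=0$ outside $\Gamma$. Profile maps, restriction and summation all preserve positivity, which proves the last assertion. Finally, for $\alpha\in\Gamma$ all profiles of $\mathbf 1=\Delta^{-1}e_0$ vanish, so $\mathbf 1\in X(I^\alpha)$. Thus $I$ has type $\Gamma$. ∎

**Proof of Theorem C.** If $N=0$, take $I=F$. Otherwise there are cuts $\Gamma_0\subsetneq\dots\subsetneq\Gamma_q$, with $\Gamma_0$ possibly empty, such that $N$ is a nonzero constant on each $\Gamma_i\setminus\Gamma_{i-1}$ and vanishes elsewhere. Start with $I_{\Gamma_0}$ and apply Lemma 6.2 $q$ times. ∎

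**Proof of Corollary D.** For $1\le\kappa\le\mathfrak c$, apply Lemma 6.2 with $I'=F$ and $\Gamma=(0,2)$. The resulting ideal $J$ has $\nu(J)=\kappa$ and $\mathbf 1\in X(J)$. Hence $c_{00}\subset\Delta X(J)$, and $\dim J/[J,B(\mathcal H)]=\kappa$. Example 2.2 gives quasi-Banach ideals for all finite values, including $0$.

For the last assertion, put $n_0=-1$ and $n_j=4^j$ for $j\ge1$. Let $T\ge0$ have $\mu_n(T)=4^{-n_j}$ whenever $n_{j-1}<\lfloor\log_2n\rfloor\le n_j$. Then (1) holds with $\varepsilon=-1$ and $f_l=2^{-|l|}$. The proof of A(2) gives an ideal $J\subset\mathcal L^1$ with $\nu(J)=1$. Its traces are spanned by its singular trace and the ordinary trace. ∎

## 7. An application to fractal spectral triples

Fix $0<\lambda_-<\lambda_+<1/2$. Consider the symmetric Cantor set in $[0,1]$ with two subintervals at each stage and contraction ratios $\lambda_k\in\{\lambda_-,\lambda_+\}$. Let the ratios come in alternating runs of lengths $1!,2!,3!,\dots$.

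For the filled Dirac operator $D_f$ of [GI, §4], the operator $a=|D_f|^{-1}$ has eigenvalues $\lambda_1\cdots\lambda_k$ with multiplicity $2^{k+1}$. Hence
$$x_k(a^\alpha)\asymp\prod_{i\le k}2\lambda_i^\alpha.$$
The Guido–Isola interval is $[d_-,d_+]$, where $d_\pm=\log2/\log(1/\lambda_\pm)$.

Let $d_-<\alpha<d_+$, so that $2\lambda_-^\alpha<1<2\lambda_+^\alpha$. Let $n_j$ be the end of the $j$th run of $\lambda_+$. The proportion of ratios $\lambda_-$ in a window ending at $n_j$ tends to zero as $j\to\infty$, uniformly in the length of the window. So for large $j$,
$$x_{n_j-l}\le C(2\lambda_+^\alpha)^{-l/2}x_{n_j}\quad(l\ge0),\qquad x_{n_j+l}\le C(2\lambda_-^\alpha)^lx_{n_j}\quad(0\le l\le j).$$
Thus $a^\alpha$ has peaks. At $\alpha=d_\pm$ the sequence $x_k(a^\alpha)$ is almost monotone, which rules out (1).

By Theorem A, at every interior exponent $|D_f|^{-\alpha}$ is traced by an ideal whose singular trace is unique up to scalars. At the two endpoints, every ideal that traces it has $\nu=\mathfrak c$.
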